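\documentclass[aps,prb,amsmath,amssymb,reprint,floatfix]{revtex4-1}

\begin{document}

\title{Kinetic origin of the interaction quenching in artificial kagom\'e spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Field-demagnetized artificial kagom\'e spin chains behave as if some of their magnetostatic couplings were switched off.
So far, this quenching has been put into the spin Hamiltonian by hand.
We derive it from a single-spin-flip model in which the dipolar interaction is intact, the ice rule is obeyed, and the spine of the chain is hotter than its dangling spins.
The stationary state is governed by an effective pair Hamiltonian, which we obtain in closed form for interactions of any range.
This is exact at all temperatures for a solvable family of flip rates.
For an ordinary two-bath dynamics with fast dangling spins, we prove it to first order in the couplings, uniformly in the chain length.
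Only the couplings within the spine are renormalized.
When the spine is very hot, its sixth-neighbor coupling almost vanishes and its third-neighbor coupling appears reduced to about one third of the dipolar value, in line with the published fits.
More than half of this reduction is in fact a hidden weakening of the nearest-neighbor coupling.
The measured correlators are compatible with the model without any coupling being adjusted.
\end{abstract}

\maketitle

\section{Introduction}

Lithographed arrays of nanomagnets allow frustrated spin models to be imaged one spin at a time \cite{Nisoli2013,Rougemaille2019}.
Many of these arrays are athermal and are shuffled by a rotating field of decreasing amplitude.
Although this procedure is strongly driven, the frozen configurations often resemble snapshots of a thermal ensemble \cite{Nisoli2007,Nisoli2010,Lammert2012}.
In other cases the kinetics leaves a visible mark, as with the charge crystallites of annealed kagom\'e lattices \cite{Chioar2014} or the facilitated relaxation recently observed in a square-kagom\'e array \cite{Yue2026}.

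Kagom\'e spin chains lie between these two situations.
They consist of a zigzag spine carrying one dangling spin, or rib, per vertex.
Salmon \textit{et al.} \cite{Salmon2023} found that their correlations after demagnetization disagree with the dipolar Hamiltonian at equilibrium.
Agreement was recovered by removing two couplings internal to the spine, the third-neighbor term $J_3''$ and the sixth-neighbor term $J_6$, and the value $J_3''\sim J_3/3$ was reported to do slightly better still.
These authors suggested that the ribs equilibrate while the spine does not, so that only the couplings involving a rib matter.
That suggestion is the starting point of our work.
To our knowledge it has not been turned into a model, and it tells neither why an effective Hamiltonian should exist nor what its couplings are.

The existence of such a Hamiltonian is not automatic.
Ising chains coupled to two baths generally violate detailed balance, and their stationary states contain many-spin terms \cite{Racz1994,Schmuser2002}.
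Effective Hamiltonians are known for special flip rates \cite{Garrido1989}, and for slow variables that feel the free energy of fast ones \cite{Coolen1993,Allahverdyan2000}.
In general, however, fast spins held at a different temperature induce nonreciprocal interactions between the slow ones \cite{Stahl2026}.
Kagom\'e chains add a further difficulty, since the ice rule ties part of the ribs rigidly to the spine.

In this work, we show that the ice rule and the mirror symmetry of the chain make the problem tractable.
We obtain all the effective couplings from the dipolar ones and from a single temperature ratio.
The reduction of $J_3''$ and $J_6$, the fact that the rib couplings are spared, and the reversed ordering of the two third-neighbor correlators then follow from one mechanism.
The calculation also reveals a renormalization that was not considered in Ref.~\onlinecite{Salmon2023}, that of $J_1$ within the spine.
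All numbers below come from explicit formulas and from the published data; no simulation or new measurement is involved.

\section{Model and theoretical details}

\subsection{Chain geometry and spin Hamiltonian}

We consider a periodic chain with an even number $n$ of vertices.
Vertex $i$ joins the spine spins $s_{i-1}$ and $s_i$ and the rib $r_i$.
We set $s_i=+1$ when the spin points toward increasing $i$, and $r_i=+1$ when the rib points away from the spine.
No violation of the ice rule was seen experimentally \cite{Salmon2023}, and we impose it strictly.
The nearest-neighbor energy is then a constant, and the remaining Hamiltonian reads
\begin{align}
\mathcal H=-\sum_i\sum_{\ell\ge1}\big[\,&S_\ell\, s_is_{i+\ell}+k_\ell\, r_i(s_{i-\ell}-s_{i+\ell-1})\nonumber\\
&-R_\ell\, r_ir_{i+\ell}\,\big],
\label{H}
\end{align}
with $S_1=k_1=0$.
The couplings vanish for $\ell>n/4$ and are otherwise arbitrary.
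Our bounds involve only $\kappa=\sum_\ell(|S_\ell|+|k_\ell|+|R_\ell|)$, so that the full dipolar tail is covered as $n\to\infty$.

For a pair energy $-J\sigma_i\sigma_j\,\mathbf e_i\cdot\mathbf e_j$, where $\mathbf e_i$ is the axis of spin $\sigma_i$, the first six neighbors give
\begin{gather}
S_2=R_1=J_3,\qquad S_3=J_6/2,\qquad R_2=-J_4,\nonumber\\
k_2=-J_2/2,\qquad k_3=J_5/2 .
\end{gather}
Unless stated otherwise, numerical values use these six neighbors, with $J_1,\dots,J_6=1$, $-0.137$, $0.045$, $-0.036$, $0.014$, $0.037$ \cite{Salmon2023}.
The measured correlators are
\begin{align}
C_{\alpha\gamma}&=\tfrac12\langle r_is_{i+1}\rangle, & C_{\alpha\delta}&=\langle r_ir_{i+2}\rangle,\nonumber\\
C'_{\alpha\nu}&=-\langle r_ir_{i+1}\rangle, & C''_{\alpha\nu}&=\langle s_is_{i+2}\rangle,\\
C_{\alpha\tau}&=-\tfrac12\langle r_is_{i+2}\rangle, & C_{\alpha\eta}&=\tfrac12\langle s_is_{i+3}\rangle.\nonumber
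\end{align}

The ice rule sorts the ribs into two kinds.
If $s_{i-1}\neq s_i$, the rib is \textit{locked} to $r_i=s_{i-1}$.
If $s_{i-1}=s_i$, it is \textit{free}.
We can thus write
\begin{equation}
r_i=\tfrac12(s_{i-1}-s_i)+\rho_i ,
\label{split}
\end{equation}
where $\rho_i=r_i$ for a free rib and $\rho_i=0$ for a locked one.

\subsection{Two-temperature approach}

The chain evolves by single spin flips that preserve the ice rule.
Rates are built from a function $g(x)=e^{x/2}G(x)$, where $G$ is even, positive and locally Lipschitz.
This includes the Glauber, Metropolis and Arrhenius choices.
A free rib flips at the rate $\Gamma_r\,g(-\beta\Delta\mathcal H)$, where $\Delta\mathcal H$ is the energy change and $T=1/\beta$ is the rib temperature.

The field acting on a spine spin is
\begin{equation}
h_i=\sum_\ell\big[S_\ell(s_{i+\ell}+s_{i-\ell})+k_\ell(r_{i+\ell}-r_{i-\ell+1})\big].
\label{field}
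\end{equation}
We write $h_i=h_i^{\rm lock}+h_i^{\rm free}$, where
\begin{equation}
h_i^{\rm free}=\sum_\ell k_\ell(\rho_{i+\ell}-\rho_{i-\ell+1})
\end{equation}
comes from the free ribs.
The rest, $h_i^{\rm lock}$, is static as long as the spine does not move.
Since $k_1=0$, neither part involves the two vertices touching $s_i$, and neither changes when $s_i$ flips.
When the ice rule allows it, this flip occurs at the rate
\begin{equation}
w_i=\Gamma_s\,g(-2s_iu_i),\qquad u_i=\beta_sh_i^{\rm lock}+\beta_fh_i^{\rm free},
\label{rate}
\end{equation}
with $0\le\beta_s,\beta_f\le\beta$.
We define $\theta=\beta_s/\beta$.

The choice $\beta_f=\beta_s$ is the ordinary two-bath model, in which the spine is at the temperature $1/\beta_s$.
With $\beta_f=\beta$, a spine spin is thermalized with the rapidly fluctuating part of its field but not with the static part, in the spirit of baths having two time scales \cite{Cugliandolo1999}.
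We include this second case because it is exactly solvable.

Any spine flip becomes possible once the adjacent free ribs are suitably oriented.
The dynamics is therefore irreducible and has a unique stationary state, which we take as our model of the demagnetized chain.

\section{Results}

Our analysis rests on one identity.
When Eq.~(\ref{split}) is inserted in Eq.~(\ref{field}), the rib $i+\ell$ contributes $k_\ell(s_{i+\ell-1}-s_{i+\ell})/2$ to $h_i^{\rm lock}$, and the rib $i-\ell+1$ contributes $k_\ell(s_{i-\ell+1}-s_{i-\ell})/2$.
Collecting terms gives
\begin{gather}
h_i^{\rm lock}=\sum_{\ell\ge1}Q_\ell\,(s_{i+\ell}+s_{i-\ell}),\label{lock}\\
Q_\ell=S_\ell+\tfrac12(k_{\ell+1}-k_\ell).\nonumber
\end{gather}
The same coefficient multiplies the spins on the left and on the right.
Two spine spins thus act on each other reciprocally, even when they do so by locking a rib, and $h_i^{\rm lock}$ derives from a pair energy.
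We therefore define
\begin{equation}
\mathcal H_{\rm eff}=\mathcal H+(1-\theta)\sum_i\sum_{\ell\ge1}Q_\ell\,s_is_{i+\ell}.
\label{Heff}
\end{equation}
This is Eq.~(\ref{H}) with the same $k_\ell$ and $R_\ell$, and with the spine couplings replaced by
\begin{equation}
S_\ell^{\rm eff}=\theta S_\ell+\tfrac12(1-\theta)(k_\ell-k_{\ell+1}).
\label{Seff}
\end{equation}

\textit{Result 1. For $\beta_f=\beta$, the stationary state is exactly proportional to $e^{-\beta\mathcal H_{\rm eff}}$ on the ice manifold, for all temperatures, couplings and attempt frequencies.}

Indeed, a rib flip changes $\mathcal H_{\rm eff}$ and $\mathcal H$ by the same amount.
By Eq.~(\ref{lock}), an allowed flip of $s_i$ gives
\begin{equation}
\beta\Delta\mathcal H_{\rm eff}=2s_i\big[\beta h_i-(\beta-\beta_s)h_i^{\rm lock}\big]=2s_iu_i .
\end{equation}
Since $g(x)/g(-x)=e^x$, both moves obey detailed balance with respect to $\mathcal H_{\rm eff}$.
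The attempt frequencies cancel, and may even differ from one nanomagnet to the next.

We now turn to the ordinary two-bath model, and more generally to any $\beta_f$.
The natural small parameter is $\varepsilon=\beta\kappa$.

\textit{Result 2. Let $\Gamma_r/\Gamma_s\to\infty$. There are constants $\varepsilon_0>0$ and $A$, depending only on $G$, such that for $\varepsilon\le\varepsilon_0$, any $n$, any $\beta_s,\beta_f\in[0,\beta]$ and any two spins $\sigma,\sigma'$,}
\begin{equation}
\big|\langle\sigma\sigma'\rangle_{\rm stat}-\langle\sigma\sigma'\rangle_{\rm eff}\big|\le A\,\varepsilon^2 .
\label{bound}
\end{equation}

Here the first average is stationary and the second is the Gibbs average of $\mathcal H_{\rm eff}$.
The proof is given in Appendix~A.
The idea is that $h_i^{\rm free}$ has zero mean at lowest order, so that the way the spine responds to it does not matter at first order.
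The renormalization (\ref{Seff}) is itself of first order, and is therefore common to all these dynamics.

Detailed balance does fail at the next order.
To see this, keep only $k_2$, and take fast ribs with $\beta_s=\beta_f=0$.
The free ribs are then independent, and a spine spin flips at a rate proportional to the probability that its two adjacent ribs allow it.
Fix $s_{-1}=s_1=1$ and $s_3=-1$.
The rate at which $s_0$ leaves the value $+1$ contains the factor $1-\tanh[\beta k_2(1-s_2)]$.
The rate at which $s_2$ leaves $+1$ contains the factor $1+\tanh[\beta k_2(1+s_0)]$.
No other factor couples these two spins.
Around the cycle formed by the four states of $(s_0,s_2)$, the products of rates in the two directions thus differ by a factor $1-\tanh^2(2\beta k_2)$.
The two-bath chain carries probability currents, but they do not prevent a Gibbs description of its correlators at first order.

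In the notation of Ref.~\onlinecite{Salmon2023}, with a double prime for pairs within the spine, Eq.~(\ref{Seff}) becomes
\begin{align}
J_1''^{\,\rm eff}&=J_1+\tfrac12(1-\theta)J_2,\nonumber\\
J_3''^{\,\rm eff}&=\theta J_3-\tfrac14(1-\theta)(J_2+J_5),\label{Jeff}\\
J_6^{\rm eff}&=\theta J_6+(1-\theta)(k_3-k_4).\nonumber
\end{align}
For $\theta=0$, we find $J_1''^{\,\rm eff}=0.93$ and $J_3''^{\,\rm eff}=0.031$.
The sixth-neighbor coupling drops from $0.037$ to $0.007$.
It drops to about $0.001$ if the next point-dipole term, $k_4\simeq0.006$, is kept.

To compare with the measurements, we need the correlators.
Substituting Eq.~(\ref{split}) in Eq.~(\ref{Heff}) gives, up to a constant,
\begin{align}
-\mathcal H_{\rm eff}=\sum_i\sum_{\ell\ge1}\big[\,&\Lambda_\ell\, s_is_{i+\ell}+P_\ell\,\rho_i(s_{i-\ell-1}-s_{i+\ell})\nonumber\\
&-R_\ell\,\rho_i\rho_{i+\ell}\,\big],
\label{Hrho}
\end{align}
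where, with $R_0=0$,
\begin{align}
P_\ell&=k_{\ell+1}+\tfrac12(R_{\ell+1}-R_\ell),\nonumber\\
\Lambda_\ell&=\tfrac12(P_\ell-P_{\ell-1})+\theta Q_\ell .
\label{PL}
\end{align}
Numerically, $(P_0,P_1,P_2)=(0.0225,\,0.064,\,-0.011)$ and $(Q_1,Q_2,Q_3)=(0.03425,\,0.01425,\,0.015)$.

Let $x_\ell=\langle s_is_{i+\ell}\rangle$, $y_\ell=-\langle\rho_is_{i+\ell}\rangle$ and $z_\ell=-\langle\rho_i\rho_{i+\ell}\rangle$.
Mirror symmetry gives $\langle\rho_is_{i-\ell-1}\rangle=y_\ell$.
It also gives $y_0=0$, because $s_{i-1}=s_i$ whenever $\rho_i\ne0$.
Equation~(\ref{split}) then yields $C''_{\alpha\nu}=x_2$, $2C_{\alpha\eta}=x_3$, and
\begin{align}
-2C_{\alpha\gamma}&=\tfrac12(x_1-x_2)+y_1,\nonumber\\
2C_{\alpha\tau}&=\tfrac12(x_2-x_3)+y_2,\nonumber\\
C'_{\alpha\nu}&=\tfrac14(1-2x_1+x_2)-y_1+z_1,\label{Cxyz}\\
-C_{\alpha\delta}&=\tfrac14(x_1-2x_2+x_3)+y_1-y_2+z_2.\nonumber
\end{align}

At $\beta=0$ and $n\to\infty$, the vertices are independent.
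Each has a free rib with probability $2/3$, and each free rib is unbiased.
Linear response around this state gives, to first order in $\beta$,
\begin{gather}
x_\ell=3^{-\ell}+\beta\sum_mM_{\ell m}\Lambda_m,\nonumber\\
y_\ell=\beta\sum_{m\ge1}B_{\ell m}P_m,\qquad z_\ell=\tfrac49\beta R_\ell .
\label{xyz}
\end{gather}
Here $B_{\ell m}=\frac23(3^{-|\ell-m|}-3^{-\ell-m})$, and $M_{\ell m}=\sum_j(\langle s_0s_\ell s_js_{j+m}\rangle_{\beta=0}-3^{-\ell-m})$.
Each of these four-spin averages equals $3^{-q}$, where $q$ counts the vertices spanned by exactly one of the two pairs.
For $\ell,m\le3$,
\begin{equation}
M=\frac1{729}\begin{pmatrix}648&432&216\\432&864&528\\216&528&904\end{pmatrix}.
\end{equation}

The most distinctive observation of Ref.~\onlinecite{Salmon2023} is that $C'_{\alpha\nu}>C''_{\alpha\nu}$ in all three series of chains.
Equations (\ref{PL})--(\ref{xyz}) give
\begin{align}
\frac{C'_{\alpha\nu}-C''_{\alpha\nu}}{\beta}={}&\tfrac29(1-\theta)(4J_3+J_2-J_5)\nonumber\\
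&-\theta\big[\tfrac4{27}(2J_3-J_2)+\tfrac{28}{81}(J_5+J_6)\big].
\end{align}
At equilibrium ($\theta=1$), this difference is negative for any couplings having the dipolar signs.
For $\theta=0$ it is positive as soon as $4J_3>|J_2|+J_5$, which the dipolar values satisfy.
At $T=J_1/3$ it goes from $-0.15$ to $+0.02$, while the measured value is $0.06\pm0.03$.

\begin{table*}
\caption{\label{tab1}
Correlators to first order in $\beta$, for a spine insensitive to the weak couplings ($\theta=0$) and at equilibrium ($\theta=1$).
The measured values are those of Ref.~\onlinecite{Salmon2023}, averaged over the three series.
The sampling errors are estimated in Appendix~B.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & $C_{\alpha\gamma}$ & $C_{\alpha\delta}$ & $C'_{\alpha\nu}$ & $C''_{\alpha\nu}$ & $C_{\alpha\tau}$ & $C_{\alpha\eta}$\\
\hline
Value at $\beta=0$ & $-1/18$ & $-1/27$ & $1/9$ & $1/9$ & $1/54$ & $1/54$\\
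Slope in $\beta$, $\theta=0$ & $-0.0244$ & $-0.0564$ & $-0.0217$ & $-0.0282$ & $-0.0008$ & $-0.0071$\\
Slope in $\beta$, $\theta=1$ & $-0.0232$ & $-0.0529$ & $-0.0314$ & $0.0199$ & $0.0015$ & $0.0124$\\
\hline
$T=J_1/3$, $\theta=0$ & $-0.129$ & $-0.206$ & $0.046$ & $0.027$ & $0.016$ & $-0.003$\\
$T=J_1/3$, $\theta=1$ & $-0.125$ & $-0.196$ & $0.017$ & $0.171$ & $0.023$ & $0.056$\\
Measured & $-0.131$ & $-0.223$ & $0.036$ & $-0.022$ & $-0.003$ & $-0.011$\\
Sampling error & $0.008$ & $0.023$ & $0.021$ & $0.025$ & $0.009$ & $0.013$
\end{tabular}
\end{ruledtabular}
\end{table*}

All six correlators are compared with experiment in Table~\ref{tab1}.
Those involving a rib depend only moderately on $\theta$.
The two spine correlators, $C''_{\alpha\nu}$ and $C_{\alpha\eta}$, change the sign of their slope.
At equilibrium they miss the data by about eight and five standard errors.
For $\theta=0$, which is the best value in $[0,1]$, the largest residuals are $2.0$ and $2.3$ standard errors, for $C''_{\alpha\nu}$ and $C_{\alpha\tau}$.

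Because the six estimates are correlated, we also test them jointly, with $T$ as the only fitted parameter (Appendix~B).
For five degrees of freedom, equilibrium gives $\chi^2\simeq54$, whereas $\theta=0$ gives $\chi^2\simeq9.6$ at $T=0.34J_1$.
For comparison, setting $J_3''=0$ by hand gives $7.5$.
Also dropping $J_5$ and $J_6$, which is the choice selected in Ref.~\onlinecite{Salmon2023}, gives $1.6$ at $T=0.41J_1$.
The Hamiltonian tuned on these data thus remains the closer fit.
The derived one is statistically acceptable without any choice of couplings or cutoff being made to improve it.

\section{Interpretation}

Equation~(\ref{Jeff}) lowers $J_3''$ by only one third, whereas the experimental analysis favored a value between $0$ and $J_3/3$.
The difference comes from $J_1''$, which that analysis kept fixed.
Suppose that the state of Eq.~(\ref{Heff}) is fitted in the same way, with $J_1$ unsplit, $J_6$ removed and $J_3''$ free, at the same temperature.
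The maximum-likelihood fit is the one that reproduces the correlator conjugate to $J_3''$, namely $x_2$.
By Eq.~(\ref{xyz}), it returns the apparent coupling $J_3''^{\,\rm app}=\sum_mM_{2m}S_m^{\rm eff}/M_{22}$.
For $\theta=0$,
\begin{align}
J_3''^{\,\rm app}&=\tfrac12S_1^{\rm eff}+S_2^{\rm eff}+\tfrac{11}{18}S_3^{\rm eff}\nonumber\\
&=\tfrac18|J_2|-\tfrac7{72}J_5=0.35\,J_3 .
\end{align}
If the temperature is fitted as well, the mean energy must also be matched, and the same linear algebra gives $0.26\,J_3$.
Both values are close to the reported $J_3/3$.
More than half of the apparent reduction is due to the $7\%$ weakening of $J_1''$.
Note also that the apparent coupling is set by $J_2$ and $J_5$, and not by $J_3$.

Two explanations were offered in Ref.~\onlinecite{Salmon2023}: a difference in mobility between ribs and spine, and a preference for flux-closure loops.
In our model the second follows from the first.
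For $\theta=0$ a spine spin ignores the static field, but it can flip only when its adjacent ribs allow it.
These ribs are polarized by their surroundings, and they steer the spine by gating its flips.
The outcome is the term $(P_\ell-P_{\ell-1})/2$ in Eq.~(\ref{PL}).
For $\ell=2$ it equals $-0.0375$, and it favors the antiparallel spine pairs found in successive loops.
At equilibrium this tendency is masked by the positive terms $Q_\ell$.

The model also corrects the earlier picture on two points.
First, the bare spine couplings do drop out of the dynamics at $\theta=0$, but the effective ones do not vanish.
The hot spine also ignores the field of the locked ribs, which leaves the terms $(k_\ell-k_{\ell+1})/2$ in Eq.~(\ref{Seff}).
Second, an early freezing of the spine is not enough.
If the spine froze from an equilibrium state and only the ribs cooled further, $C''_{\alpha\nu}$ and $C_{\alpha\eta}$ would keep their equilibrium values.
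At first order these lie above $1/9$ and $1/54$, on the wrong side of the data.
Within this picture, the spine must still move while the ribs are already correlated.

One prediction can be checked on existing images.
The nearest-neighbor correlator restricted to the spine, which has not been reported, should give $x_1\simeq0.33$, against $0.46$ at equilibrium at $T=J_1/3$.
The hand-tuned Hamiltonian gives $0.35$.
As the present sampling error is $0.02$, separating the two effective descriptions would require more chains.

Our treatment has three limits.
The two temperatures, and the identification of the arrested state with a stationary one, are assumptions that we have not derived from magnetization reversal in a rotating field.
The numerical comparison is of first order, with $\beta k_2\simeq0.2$ and $\varepsilon\simeq0.7$ in the experiment, and we have not shown that this lies within the range of the bound (\ref{bound}).
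Finally, the ends of the chains are neglected.

\section{Conclusion}

We have derived an effective Hamiltonian for kagom\'e spin chains whose spine is hotter than their ribs.
It is pairwise, it leaves every rib coupling unchanged, and its spine couplings are given by Eq.~(\ref{Seff}) for interactions of any range.
The quenching of $J_3''$ and $J_6$, previously an input of the analysis, becomes a computed consequence of the dynamics.
It comes with a splitting of $J_1$.

The mechanism requires dangling spins.
In a two-dimensional lattice without them, the same dynamics reaches ordinary equilibrium at the temperature $1/\beta_s$, with no coupling quenched.
This offers a reason why the anomaly is seen in chains and not in extended networks.
At the edge of such a network, the reciprocity expressed by Eq.~(\ref{lock}) is no longer guaranteed, and we do not know whether a pair Hamiltonian survives there.

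\appendix

\section{Proof of Result 2}

The proof combines the entropy method for stationary states \cite{Holley1971} with a contraction argument of Dobrushin type \cite{Dobrushin1970}.
All constants in $O(\cdot)$ depend only on $G$, and $\varepsilon$ is small.
We write $\pi$ for the Gibbs state of $\mathcal H_{\rm eff}$, $\pi(s)$ for its spine marginal, and $s^i$ for $s$ with $s_i$ reversed.
We also set $s_I=\prod_{i\in I}s_i$ and $p_j=(1+s_{j-1}s_j)/2$.

We repeatedly use the following fact, denoted $(*)$.
If reversing a free rib $j$ changes the statistical weight by a factor $e^{O(\varepsilon)}$, then $\langle\rho_jX\rangle=O(\varepsilon)$ for any $X$ independent of $\rho_j$ with $|X|\le1$.
This follows by summing over $\rho_j=\pm1$ first.

\textit{Step 1: fast ribs.}
At fixed $n$, any limit point of the stationary state as $\Gamma_r/\Gamma_s\to\infty$ is stationary for the rib dynamics alone.
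It therefore has the form $\mu(s)\pi(r|s)$.
Rib flips do not affect functions of $s$, so $\mu$ is stationary for the averaged rates
\begin{equation}
W_i(s)=\sum_r\pi(r|s)\,w_i(s,r),
\end{equation}
where $w_i=0$ for forbidden flips.
These rates are positive, so $\mu$ is unique and translation invariant.

\textit{Step 2: ribs at fixed spine.}
By Eq.~(\ref{Hrho}), the free ribs have the weight $e^{\beta U}$, where
\begin{equation}
U=\sum_j\rho_jb_j-\sum_{j,\ell}R_\ell\,\rho_j\rho_{j+\ell}
\end{equation}
and $b_j=\sum_{\ell\ge1}P_\ell(s_{j-\ell-1}-s_{j+\ell})$.
Summing over $\rho_j$ gives the Callen identity \cite{Callen1963} $\langle\rho_jX\rangle_s=p_j\langle X\tanh\beta f_j\rangle_s$, with $f_j=b_j-\sum_\ell R_\ell(\rho_{j+\ell}+\rho_{j-\ell})$.
Expanding the tangent and using $(*)$,
\begin{align}
\langle\rho_j\rangle_s&=\beta p_jb_j+O(\varepsilon^2),\nonumber\\
\langle\rho_j\rho_{j+\ell}\rangle_s&=-\beta R_\ell\,p_jp_{j+\ell}+O(\varepsilon^2).
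\end{align}
Up to $O(\varepsilon^2)$, every pair correlator at fixed spine is thus a linear combination of products $s_I$, with coefficients of total modulus $O(1)$.
It remains to prove that
\begin{equation}
D=\max_I\big|\langle s_I\rangle_\mu-\langle s_I\rangle_\pi\big|=O(\varepsilon^2).
\end{equation}

\textit{Step 3: conditional law of a spine spin.}
Let $U_i$ collect the terms of $U$ that contain $s_i$, $\rho_i$ or $\rho_{i+1}$, so that $U_i=O(\kappa)$.
Then
\begin{equation}
\sum_\rho e^{\beta U}=2^{\,p_i+p_{i+1}}\,Z'\,\langle e^{\beta U_i}\rangle',
\end{equation}
where $Z'$ does not depend on $s_i$ and the average uses the weight $e^{\beta(U-U_i)}$.
Each term of $U_i$ contains a factor $\rho_j$, so $(*)$ gives $\langle e^{\beta U_i}\rangle'=1+O(\varepsilon^2)$.
Since $p_i+p_{i+1}=1+s_i(s_{i-1}+s_{i+1})/2$, we obtain $\pi(s)/\pi(s^i)=e^{2s_i\phi_i}$, with
\begin{align}
\phi_i={}&\tfrac{\ln2}{2}(s_{i-1}+s_{i+1})\nonumber\\
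&+\beta\sum_\ell\Lambda_\ell(s_{i+\ell}+s_{i-\ell})+O(\varepsilon^2).
\end{align}
Because $\tanh(\ln2)=3/5$,
\begin{equation}
\tanh\phi_i=\tfrac3{10}(s_{i-1}+s_{i+1})+\psi_i+O(\varepsilon^2),
\label{tanh}
\end{equation}
where
\begin{equation}
\psi_i=\beta\big[1-\tfrac9{100}(s_{i-1}+s_{i+1})^2\big]\sum_\ell\Lambda_\ell(s_{i+\ell}+s_{i-\ell}).
\end{equation}
This is a combination of products $s_I$ with coefficients of total modulus $O(\varepsilon)$.

\textit{Step 4: approximate detailed balance.}
The flip of $s_i$ is allowed for the rib configurations that obey the ice rule with both $s$ and $s^i$.
This set is the same for the reverse flip.
On it, $r_i$ and $r_{i+1}$ are fixed, the other free ribs are unconstrained, and
\begin{equation}
\pi(s,r)=\pi_0(r)\exp\!\big[s_i(\beta_sh_i^{\rm lock}+\beta h_i^{\rm free})\big],
\end{equation}
where $\pi_0$ does not depend on $s_i$.
With Eq.~(\ref{rate}),
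\begin{equation}
\pi(s)W_i(s)=\Gamma_s\sum_r\pi_0(r)\,G(2u_i)\,e^{(\beta-\beta_f)s_ih_i^{\rm free}}.
\end{equation}
The weight $\pi_0G(2u_i)$ is independent of $s_i$.
It satisfies the hypothesis of $(*)$ because $G$ is positive and Lipschitz.
Under this weight $h_i^{\rm free}$ has mean $O(\varepsilon\kappa)$, so the exponential averages to $1+O(\varepsilon^2)$.
Hence
\begin{equation}
\pi(s)W_i(s)=m_i(s)\,e^{\zeta_i(s)},\qquad\zeta_i=O(\varepsilon^2),
\end{equation}
with $m_i$ even and $\zeta_i$ odd under $s\to s^i$.
The flip is allowed with a probability bounded away from zero, so $m_i(s)$ is comparable to $\Gamma_s\pi(s)$, and also to $\Gamma_s\pi(s^i)$.

\textit{Step 5: entropy inequality.}
Let $F(s)=\sqrt{\mu(s)/\pi(s)}$ and $F^i(s)=F(s^i)$.
Stationarity gives $\sum_{s,i}\mu W_i\ln(F^i/F)=0$.
Since $\ln x\le x-1$,
\begin{equation}
\sum_{s,i}m_i\,e^{\zeta_i}F\,(F^i-F)\ge0 .
\end{equation}
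Grouping $s$ with $s^i$ turns this into
\begin{align}
\sum_{s,i}m_i&\cosh\zeta_i\,(F-F^i)^2\nonumber\\
&\le\sum_{s,i}m_i\,|\sinh\zeta_i|\,|F-F^i|\,(F+F^i).
\end{align}
For each $i$ we have $\sum_sm_i(F+F^i)^2=O(\Gamma_s)$.
The Cauchy--Schwarz inequality therefore gives $\sum_{s,i}m_i(F-F^i)^2=O(n\Gamma_s\varepsilon^4)$.
By translation invariance, all $i$ contribute equally.
A second use of Cauchy--Schwarz then yields, for each $i$,
\begin{equation}
\sum_s\pi(s)\,\big|F^2-(F^i)^2\big|=O(\varepsilon^2).
\label{L1}
\end{equation}

\textit{Step 6: contraction.}
For $i\in I$, let $Y=s_I-s_{I\setminus i}\tanh\phi_i$.
The product $\pi Y$ is odd under $s\to s^i$.
Thus $\langle Y\rangle_\pi=0$ and, by Eq.~(\ref{L1}),
\begin{equation}
\langle Y\rangle_\mu=\tfrac12\sum_s\pi Y\big[F^2-(F^i)^2\big]=O(\varepsilon^2).
\end{equation}
Subtracting these two relations and using Eq.~(\ref{tanh}),
\begin{equation}
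D\le\big[\tfrac35+O(\varepsilon)\big]D+O(\varepsilon^2).
\end{equation}
For small enough $\varepsilon$, this gives $D=O(\varepsilon^2)$ independently of $n$, which proves Eq.~(\ref{bound}).

\section{Sampling errors}

The three series of Ref.~\onlinecite{Salmon2023} each contain 20 images, of chains with 29, 29 and 40 vertices.
We pool them with these weights, for a total of $\mathcal N=1960$ vertices, and treat the images as independent.
Since the predictions are linear in $\beta$, the pooled data determine the mean of $\beta$ over the series.
The values of $C'_{\alpha\nu}$ and $C''_{\alpha\nu}$ are taken from Table~III of that work, with the prime denoting rib pairs as in its main text.

We evaluate the covariances at $\beta=0$.
They are $M/\mathcal N$ for the $x_\ell$ and $B/(2\mathcal N)$ for the mirror-averaged $y_\ell$.
The $z_\ell$ are mutually uncorrelated, with variance $4/(9\mathcal N)$, and the three families are uncorrelated with one another.
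With Eq.~(\ref{Cxyz}), this gives the errors in Table~\ref{tab1}.

The six measured correlators determine $x_2$, $x_3$, $y_2$, $z_1$, $y_1+x_1/2$ and $z_2-x_1/4$.
Counting all quantities from their values at $\beta=0$, Gram--Schmidt orthogonalization gives the uncorrelated combinations
\begin{gather}
v_1=x_2,\quad v_2=x_3-\tfrac{11}{18}x_2,\quad v_3=y_2,\quad v_4=z_1,\nonumber\\
v_5=y_1+\tfrac12(x_1-\hat x)-0.3\,y_2,\\
v_6=z_2-\tfrac14(x_1-\hat x)+0.1775\,v_5,\nonumber
\end{gather}
where $\hat x=v_1/2-0.0826\,v_2$.
Table~\ref{tab2} lists their variances $V_a/\mathcal N$, their measured values $v_a$, and their predicted slopes $v_a'$.
The values of $\chi^2$ in Sec.~III are the minima over $\beta$ of $\mathcal N\sum_a(v_a-\beta v_a')^2/V_a$.

\begin{table*}
\caption{\label{tab2}
Quantities entering the joint test. The last four rows are slopes in $\beta$, obtained from Eq.~(\ref{xyz}).}
\begin{ruledtabular}
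\begin{tabular}{lcccccc}
$a$ & 1 & 2 & 3 & 4 & 5 & 6\\
\hline
$V_a$ & $1.1852$ & $0.7974$ & $0.3292$ & $0.4444$ & $0.4135$ & $0.4681$\\
Measured $v_a$ & $-0.1333$ & $0.0217$ & $-0.0072$ & $0.0416$ & $0.1199$ & $0.0477$\\
\hline
$\theta=0$ & $-0.0282$ & $0.0030$ & $0.0054$ & $0.0200$ & $0.0402$ & $0.0201$\\
Equilibrium & $0.0199$ & $0.0127$ & $0.0054$ & $0.0200$ & $0.0503$ & $0.0169$\\
Equilibrium with $J_3''=0$ & $-0.0334$ & $0.0127$ & $0.0054$ & $0.0200$ & $0.0503$ & $0.0169$\\
Equilibrium with $J_3''=J_5=J_6=0$ & $-0.0501$ & $0.0036$ & $0.0008$ & $0.0200$ & $0.0503$ & $0.0169$
\end{tabular}
\end{ruledtabular}
\end{table*}

\end{document}
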